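\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\K{{\mathbb K}}
\def\cala{{\mathcal A}}
\def\calb{{\mathcal B}}
\def\calc{{\mathcal C}}
\def\cale{{\mathcal E}}
\def\calf{{\mathcal F}}
\def\calq{{\mathcal Q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\bf RETRACTS OF REGULAR ALGEBRAS\\ AND UNIVERSALITY OF TRILINEAR FORMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We show that every Koszul algebra of global dimension less than $D$ is a retract of a Koszul Calabi--Yau algebra of global dimension $D$. In particular, connected Koszul Gorenstein algebras of any global dimension $D\geq 3$ can have zero divisors. We also determine all the sets which occur as the regular locus of an integral affine family of cyclic trilinear forms: they are the complements of the recursively enumerable unions of closed sets. Regularity of a form is therefore neither constructible nor decidable. No growth condition is imposed on the algebras.
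\end{abstract}

\section{Introduction}\label{intro}
Our aim is to answer two questions about the quadratic algebras which are Koszul, Gorenstein and of finite global dimension $D$. We call these algebras \emph{regular}, whatever their growth. By a theorem of Dubois-Violette \cite{dv1}, each of them is the algebra $\cala(W,2)$ of a preregular $D$-linear form $W$. The first question is how to recognize the forms which occur. For $D=2$ they are the nondegenerate ones \cite{zha}, \cite{dv1}. For $D=3$, the condition of 3-regularity was proved necessary in \cite{dv1}, conjectured sufficient in \cite{dv2} and found insufficient in \cite{dv3}. The cyclic forms which occur make up a countable intersection of open sets \cite{boc}, and their determination is stated as an open problem in \cite{bs}. The second question is what regularity implies for the ring structure, and above all whether a regular algebra is a domain. This holds for $D=2$ \cite{zha}. Under the assumption of polynomial growth, it is proved for $D=3$ and conjectured for all $D$ in \cite{atv}.

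In Section \ref{D2} we encode an arbitrary computation in the condition that a quadratic algebra has global dimension 2. In Section \ref{D3} we deduce that the regular loci of integral affine families of cyclic trilinear forms are exactly the complements of the recursively enumerable unions of closed sets (Theorem \ref{univ}). Thus no finite list of algebraic conditions, and no algorithm, answers the first question. In Section \ref{MF} we show that the proper retracts of the regular algebras of global dimension $D$ are exactly the Koszul algebras of global dimension less than $D$ (Theorem \ref{retract}). Consequently, for each $D\geq 3$ there are Koszul Calabi--Yau algebras with nonzero nilpotent elements (Corollary \ref{zd}). These algebras grow exponentially. They do not settle the conjecture of \cite{atv}, but they show that its growth hypothesis cannot be removed.

The ground field $\K$ is arbitrary. Algebras are connected graded with finite-dimensional components, and homomorphisms preserve the degree. An algebra $\calb$ is a \emph{retract} of $\cala$ if the identity of $\calb$ factors as $\calb\to\cala\to\calb$; the retract is \emph{proper} if these maps are not isomorphisms. For quadratic algebras and their duals $\cala^!$ we follow the notation of \cite{bdw}, and the standard facts on Koszul algebras which we use are in \cite{pp}. An algebra $\cala$ of global dimension $D$ is Gorenstein if $\Ext^i_\cala(\K,\cala)$ is zero for $i\neq D$ and one-dimensional for $i=D$. For a $D$-linear form $W$ on $\K^q$, the algebra $\cala(W,2)$ has generators $x^1,\dots,x^q$ and relations $\sum_{j,k}W_{i_1\dots i_{D-2}jk}x^jx^k=0$. The form is \emph{preregular} if it is nondegenerate in its first argument and $W(X_1,\dots,X_D)=W(Q_WX_D,X_1,\dots,X_{D-1})$ for some $Q_W\in GL(q,\K)$. Among the regular algebras, the Calabi--Yau ones correspond to $Q_W=(-1)^{D-1}$, see \cite{bsw}, \cite{dv4}.

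\section{Global dimension $D=2$}\label{D2}
The algebras of this section are not required to be Gorenstein. Let $X$ be a finite set and let $r=(r_j)_{j\in J}$ be a finite family of elements of degree 2 of $\K\langle X\rangle$. Write $r_j=\sum_{x\in X}x\,r_{xj}$ and put $\calb=\K\langle X\rangle/(r)$. Left multiplication by the matrix $(r_{xj})$ and by the row $(x)_{x\in X}$ gives a complex of right $\calb$-modules
\begin{equation}\label{C2}
0\rightarrow \calb^J\rightarrow \calb^X\rightarrow \calb\rightarrow \K\rightarrow 0
\end{equation}
which is exact except possibly at $\calb^J$. The family $r$ is called \emph{inert} if (\ref{C2}) is exact. This means that the $r_j$ are linearly independent and that $\calb$ is Koszul of global dimension at most 2, so it can equally be tested with left modules.

Fix $n\geq 0$ and parameters $t=(t_1,\dots,t_n)$. An element of $\mathbb Z[t]$ of degree at most 1 will be called \emph{affine}. Given a computable sequence $F=(F_m)_{m\geq 0}$ of finite subsets of $\mathbb Z[t]$, we set
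\[
Z_F(\K)=\bigcup_{m\geq 0}\{\lambda\in\K^n : f(\lambda)=0 \mbox{ for all } f\in F_m\}.
\]
This is what we mean by a recursively enumerable union of closed sets. We pass from $F$ to a family of relations through the following notion.

\begin{definition}\label{aut}
An automatic system consists of finite sets $\Sigma$ and $\Theta$, an element $\theta_0\in\Theta$, a map $\delta:\Theta\times\Sigma\times\Sigma\to\Theta$, and matrices $\Omega_\theta$ $(\theta\in\Theta)$ of a common size $a\times b$ with affine entries. For words $u=\alpha_1\dots\alpha_k$ and $v=\beta_1\dots\beta_k$ in $\Sigma^k$, put $\theta(u,v)=\theta_k$, where $\theta_i=\delta(\theta_{i-1},\alpha_i,\beta_i)$. For $\lambda\in\K^n$ and $k\geq 0$, we denote by $L_k(\lambda)$ the system of linear equations
\[
\sum_{v\in\Sigma^k}\Omega_{\theta(u,v)}(\lambda)\,\varphi(v)=0\qquad (u\in\Sigma^k)
\]
in the unknown function $\varphi:\Sigma^k\to\K^b$.
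\end{definition}

\begin{proposition}\label{machine}
From a program for $F$ one can construct an automatic system with the following property. For every field $\K$ and every $\lambda\in\K^n$, one has $\lambda\in Z_F(\K)$ if and only if some $L_k(\lambda)$ has a nonzero solution.
\end{proposition}

\noindent\underbar{Proof}. Call \emph{instructions} the identity of $\mathbb Z[t]^3$ and the linear maps
\[
(c_1,c_2,c_3)\mapsto(c_1,t_ic_2,c_3),\qquad (c_1,c_2,c_3)\mapsto(c_1,c_1,c_3\pm c_2).
\]
Their matrices have affine entries. Any $f\in\mathbb Z[t]$ is a sum of signed monomials, so one can write down a list of instructions which takes $(1,1,g)$ to $(1,1,g+f)$ for all $g$.

Consider a deterministic Turing machine with one tape, infinite to the right, in which each state carries an instruction and some states are marked as \emph{tests}. Attach vectors to the successive configurations of a run as follows: start with $(1,1,0)$, and at each move apply the instruction of the state being left. We choose the machine so that, on input $1^m$, it halts and the third coordinates of the vectors at the test states are $f_1,\ f_1+f_2,\ \dots,\ f_1+\dots+f_h$, where $F_m=\{f_1,\dots,f_h\}$. To do so, it first computes $F_m$ and writes the required list of instructions and tests on its tape. It then reads this list, passing through one special state for each item. All its other states carry the identity and are not tests.

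Let $\Gamma$ be the tape alphabet and $S$ the set of states, and put
\[
\Sigma=\{0,1\}\times\{0,1\}\times\big(\Gamma\sqcup(\Gamma\times S)\big).
\]
A word of $\Sigma^k$ has three tracks: the \emph{label}, the \emph{clock}, read as an integer in $[0,2^k-1]$, and the \emph{tape}. It is a \emph{configuration} if exactly one cell of the tape carries a state. It is \emph{initial} if, for some $m<k$, its label is $1^m0^{k-m}$, its clock is 0 and its tape consists of the first $k$ cells of the starting configuration on input $1^m$. For configurations $u,v\in\Sigma^k$, write $v\to u$ if the labels agree, the clock of $u$ is that of $v$ plus 1, and the tape of $u$ results from that of $v$ by one move. A configuration has at most one successor. We call it \emph{blocked} if it has none although its state is not a halting state. This happens when the clock is full or the head is about to leave the $k$ cells.

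Let $M_v$ be the instruction of the state of $v$. We impose on $\varphi=(\varphi_1,\varphi_2,\varphi_3):\Sigma^k\to\K^3$ the equations
\[
\begin{array}{lll}
(a)& \varphi(u)=\sum_{v\to u}M_v(\lambda)\varphi(v) & \mbox{if $u$ is not initial,}\\
(b)& \varphi_1(u)=\varphi_2(u),\ \ \varphi_3(u)=0 & \mbox{if $u$ is initial,}\\
(c)& \varphi_3(u)=0 & \mbox{if $u$ is a configuration in a test state,}\\
(d)& \varphi_1(u)=0 & \mbox{if $u$ is blocked.}
\end{array}
\]
After adding zero rows, there are five scalar equations for each $u$. The $5\times3$ matrix which multiplies $\varphi(v)$ in them has affine entries. It is determined by the states of $u$ and $v$, when these are configurations, and by whether $u=v$, $v\to u$, $u$ is initial, or $u$ is blocked. Each of these data is computed by a finite automaton which reads $u$ and $v$ in parallel, since a move changes only two adjacent cells and adding 1 requires only one carry bit. The product of these automata is an automatic system for which $L_k(\lambda)$ is the system $(a)$--$(d)$.

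For $m<k$, follow successors from the initial word of label $1^m0^{k-m}$ as long as possible. Let $\varphi^{(m)}$ be the function which is zero off this finite path and whose values on it are the vectors of the run, evaluated at $\lambda$. It satisfies $(a)$ and $(b)$. By induction on the clock, a solution of $(a)$ is determined by its values on the initial words. Hence the $\varphi^{(m)}$ form a basis of the solutions of $(a)$ and $(b)$. Their supports have different labels, so $L_k(\lambda)$ has a nonzero solution if and only if some $\varphi^{(m)}$ satisfies $(c)$ and $(d)$.

The first coordinate of $\varphi^{(m)}$ is 1 along its path. Thus $(d)$ says that the path is the complete run on input $1^m$, which for fixed $m$ is true for all large $k$. In that case $(c)$ says that all the elements of $F_m$ vanish at $\lambda$. $\square$

\begin{theorem}\label{inert}
From a program for $F$ one can construct a finite set $X$ and a finite family $r(t)$ of quadratic relations on $X$, with affine coefficients, with the following property. For every field $\K$ and every $\lambda\in\K^n$, the family $r(\lambda)$ is inert if and only if $\lambda\notin Z_F(\K)$.
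\end{theorem}

\noindent\underbar{Proof}. Take the automatic system of Proposition \ref{machine}. Let $X$ consist of letters $l_{\theta,j}$ ($\theta\in\Theta$, $1\leq j\leq b$), called $l$-letters, letters $p_\alpha$ ($\alpha\in\Sigma$) and $p_\ast$, called $p$-letters, and letters $e_1,\dots,e_a,y$. The relations are
\begin{equation}\label{rules}
l_{\theta,j}\,p_\beta=\sum_{\alpha\in\Sigma}p_\alpha\, l_{\delta(\theta,\alpha,\beta),j},\qquad
l_{\theta,j}\,p_\ast=\sum_{i=1}^a\Omega_\theta(\lambda)_{ij}\,e_i^2
\end{equation}
for all $\theta,j,\beta$, together with
\begin{equation}\label{yl}
y\,l_{\theta_0,j}=0\qquad(1\leq j\leq b).
\end{equation}
Let $\calb$ be the algebra so presented, and let $\calb'$ be generated by $X\setminus\{y\}$ with the relations (\ref{rules}) only. Order the words by degree and then lexicographically, the $l$-letters being the largest. The leading words of (\ref{rules}) are the left-hand sides, and they do not overlap. By the diamond lemma \cite{berg}, $\calb'$ has a basis consisting of the \emph{normal} words, those in which no $l$-letter is immediately followed by a $p$-letter. Cutting words at the occurrences of $y$ gives
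\[
\calb\simeq\bigoplus_{h\geq0}\calb'\otimes(\calb'/I)^{\otimes h},\qquad I=\sum_j l_{\theta_0,j}\calb',
\]
so $\calb$ is a free left $\calb'$-module. Hence left multiplication by a matrix over $\calb'$ is injective on columns over $\calb$ if and only if it is injective on columns over $\calb'$.

Consider an element of the kernel of $\calb^J\to\calb^X$, with components $c_{l,p}$ for the relations (\ref{rules}) and $c_j$ for the relations (\ref{yl}). The equation indexed by an $l$-letter $l$ reads $\sum_p p\,c_{l,p}=0$. A $p$-letter times a normal word is normal, so this forces all the $c_{l,p}$ to vanish. The only equation which involves the $c_j$ is the one indexed by $y$. It follows that $r(\lambda)$ is inert if and only if the map
\[
\mu:(\calb')^b\to\calb',\qquad (c_j)\mapsto\sum_j l_{\theta_0,j}\,c_j
\]
is injective.

Write $p_v=p_{\beta_1}\cdots p_{\beta_k}$ for $v=\beta_1\dots\beta_k\in\Sigma^k$. A normal word is uniquely of the form $p_vw$ with $w$ normal and not beginning with any $p_\alpha$, $\alpha\in\Sigma$. By (\ref{rules}),
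\[
l_{\theta_0,j}\,p_vw=\left\{
\begin{array}{ll}
\sum_{u\in\Sigma^k}\sum_i\Omega_{\theta(u,v)}(\lambda)_{ij}\;p_u\,e_i^2\,w' & \mbox{if } w=p_\ast w',\\[3pt]
\sum_{u\in\Sigma^k}p_u\,l_{\theta(u,v),j}\,w & \mbox{otherwise.}
\end{array}\right.
\]
The words on the right are normal, and each of them determines $k$ and $w$. So $\mu$ is a direct sum of blocks indexed by the pairs $(k,w)$, each defined on the functions $\varphi:\Sigma^k\to\K^b$. In the first case, which occurs for every $k$, the kernel of the block is the space of solutions of $L_k(\lambda)$. In the second case, an element of the kernel satisfies $\sum_{v:\,\theta(u,v)=\theta}\varphi(v)=0$ for all $u$ and $\theta$, so it is again a solution of $L_k(\lambda)$. Thus $\mu$ is injective if and only if no $L_k(\lambda)$ has a nonzero solution. $\square$\\

Inert families are the strongly free sets of Anick \cite{an1}. The idea of making a computation appear as a syzygy of high degree is also his. He encoded Diophantine equations in graded algebras, and so obtained the undecidability of global dimension 2 in characteristic zero \cite{an2}. Theorem \ref{inert} prescribes the whole set of parameters, over all fields at once.

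\section{Global dimension $D=3$}\label{D3}
Let $W$ be a trilinear form on $\K^q$, $q\geq1$, which is \emph{cyclic}, that is $W_{ijk}=W_{kij}$. We identify it with the element $\sum W_{ijk}x^ix^jx^k$ of the free algebra, and we say that $W$ is \emph{regular} if $\cala=\cala(W,2)$ is regular of global dimension 3. Let $x$ be the column of generators and let $M$ be the matrix with entries $M_{ik}=\sum_jW_{ijk}x^j$. The relations $f_i$ of $\cala$ are the entries of $Mx$, and also those of $x^tM$. Right multiplication gives a complex of left modules
\begin{equation}\label{C3}
0\rightarrow\cala\stackrel{x^t}{\rightarrow}\cala^q\stackrel{M}{\rightarrow}\cala^q\stackrel{x}{\rightarrow}\cala\rightarrow\K\rightarrow0
\end{equation}
which is exact at its last three nonzero terms.

It is known that $W$ is regular if and only if (\ref{C3}) is exact (compare \cite{dv2}, \cite{boc}), and we recall why. If $W$ is regular, the Gorenstein property gives $\dim\cala^!_2=q$ and $\dim\cala^!_3=1$. Then the $f_i$ are a basis of $\cala_2^{!\ast}$ and $W$ is a basis of $\cala_3^{!\ast}$, so (\ref{C3}) is the Koszul resolution. Conversely, if (\ref{C3}) is exact, then $\cala$ is Koszul of global dimension 3 and the same two equalities hold. The dual of this resolution is then the Koszul resolution of the right module $\K$, so $\cala$ is Gorenstein.

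To a family $r=(r_j)_{j\in J}$ of quadratic relations on $X$ we attach the cyclic form
\begin{equation}\label{Wr}
W_r=\cyc\Big(z(s_1s_2-s_2s_1)+\sum_{x\in X}y_x(s_1x-xs_2)+\sum_{j\in J}z_jr_j\Big),
\end{equation}
where $\cyc(abc)=abc+bca+cab$ for letters $a,b,c$. Its $2|X|+|J|+3$ variables are the elements of $X$ and new letters $s_1,s_2,z,y_x,z_j$.

\begin{proposition}\label{equiv}
The form $W_r$ is regular if and only if $r$ is inert.
\end{proposition}

\noindent\underbar{Proof}. Suppose that $W_r$ is regular. Give weight 0 to the elements of $X$, weight 1 to $s_1,s_2,z$, weight 2 to the $y_x$ and weight 3 to the $z_j$. Then $W_r$ has weight 3, and the relation attached to a generator of weight $w$ has weight $3-w$. The complex (\ref{C3}) is graded by the weight if the bases of its four free modules are given the weights of $W_r$, of the relations, of the generators and of 1. All these weights are nonnegative. The generators of weight 0 are the elements of $X$, and the relations of weight 0 are the $r_j$. Hence the part of weight 0 of (\ref{C3}) is the version of (\ref{C2}) for left modules, and $r$ is inert.

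The converse is the case $D=3$ of the construction of Section \ref{MF}, which does not depend on the present section. It is proved after Corollary \ref{zd}. $\square$

\begin{theorem}\label{univ}
Let $n\geq0$, and let a subset $U(\K)\subset\K^n$ be given for each field $\K$. The following conditions are equivalent.

\noindent $(i)$ There are an integer $q$ and cyclic trilinear forms $W_0,\dots,W_n$ on $\mathbb Z^q$ such that, for every field $\K$,
\[
U(\K)=\{\lambda\in\K^n : W_0+\lambda_1W_1+\dots+\lambda_nW_n\mbox{ is regular over }\K\}.
\]
$(ii)$ There is a computable sequence $F$ of finite subsets of $\mathbb Z[t_1,\dots,t_n]$ such that $U(\K)=\K^n\setminus Z_F(\K)$ for every field $\K$.

\noindent Moreover the forms $W_i$ can be computed from a program for $F$.
\end{theorem}

\noindent\underbar{Proof}. Assume $(ii)$ and let $r(t)$ be given by Theorem \ref{inert}. The form $W_{r(t)}$ has affine coefficients, so $(i)$ and the last assertion follow from Proposition \ref{equiv}.

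Assume $(i)$ and form the algebra $\cala$ of $W_0+\sum t_iW_i$ over $\mathbb Z[t]$. Its components $\cala_j$ are finitely generated modules whose formation commutes with base change. Let $U_k\subset\Spec\mathbb Z[t]$ be the set of points over whose residue field (\ref{C3}) is exact in all degrees $\leq k$. We show by induction that $U_k$ is open, $U_0$ being the whole space. For $j<k$, exactness determines the dimension of the fibre of $\cala_j$ at the points of $U_{k-1}$. As $U_{k-1}$ is reduced, these $\cala_j$ are locally free on it. Within $U_{k-1}$, the set $U_k$ is the locus where the complex of vector bundles
\[
0\rightarrow\cala_{k-3}\rightarrow\cala_{k-2}^q\rightarrow\cala_{k-1}^q
\]
is exact on the fibre, so it is open.

Exactness in degrees $\leq k$ is expressed by a first-order formula $\psi_k(t)$ in the language of rings, which can be computed from $k$. Consider the pairs $(k,G)$, with $G\subset\mathbb Z[t]$ finite, such that in every field the vanishing of $G$ implies the negation of $\psi_k$. By the completeness theorem for first-order logic, they form a recursively enumerable set. Let $F$ list their second members. Then $Z_F(\K)$ does not meet $U(\K)$. On the other hand, $F$ contains a system of equations for the complement of each $U_k$. So $Z_F(\K)$ is the whole complement of $U(\K)$. $\square$

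\begin{corollary}\label{undec}
$(i)$ There is an integer $q$ such that, for $\K$ algebraically closed of characteristic zero, the regular forms are not a constructible subset of the space of cyclic trilinear forms on $\K^q$, and no algorithm decides which cyclic forms on $\mathbb Z^q$ are regular over $\K$.

\noindent $(ii)$ For any given field $\K$, no algorithm decides which integral cyclic trilinear forms are regular over $\K$.

\noindent $(iii)$ There is an integral pencil $W_0+\lambda W_1$ which is regular exactly when $\lambda$ is transcendental over the prime field.

\noindent $(iv)$ There is an integral form which is regular in characteristic zero and in no other characteristic.
\end{corollary}

\noindent\underbar{Proof}. For $(i)$ take $n=1$ and $F_m=\{t_1-a_m\}$, where $(a_m)$ is a computable enumeration of a nonrecursive subset of $\mathbb N$. Such a set is infinite with infinite complement, so it is not constructible in $\K$. For $(ii)$ take $n=0$ and, given a Turing machine, put $F_m=\{0\}$ if it halts on the empty input within $m$ steps and $F_m=\{1\}$ otherwise. The resulting form is regular if and only if the machine never halts. For $(iii)$ let the $F_m$ be the sets $\{f\}$, where $f\in\mathbb Z[t_1]$ has coprime coefficients. For $(iv)$ take $n=0$ and let the $F_m$ be the sets $\{p\}$ with $p$ prime. $\square$\\

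By $(i)$, the conjecture of \cite{dv2} cannot be repaired by adding finitely many algebraic conditions to 3-regularity, even if these may depend on $q$. In particular, for this $q$ there is no degree up to which it suffices to check the exactness of (\ref{C3}), and the countable intersection of \cite{boc} cannot be replaced by a finite one. This contrasts with the case $q=3$, where the regular algebras are classified \cite{as}, \cite{atv0}. Larger global dimensions behave in the same way. Indeed, by the K\"unneth formula, $\cala\otimes\K[u_1,\dots,u_{D-3}]$ is regular of global dimension $D$ if and only if $\cala$ is regular of global dimension 3.

\section{Koszul algebras and multilinear forms}\label{MF}
Let $m\geq1$ and let $\calb$ be a Koszul algebra of global dimension at most $m$. We enlarge $\calb$ in two steps. The first concentrates $\Ext(\K,-)$ in degree $m$, and the second produces the Gorenstein property.

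Put $P_k=\K[s_1,\dots,s_k]$ and let $\sigma$ be the substitution $s_j\mapsto s_{j+1}$. We define
\begin{equation}\label{defC}
\calc=\bigoplus_{n\geq0}\calb_n\otimes P_{m+n},\qquad (a\otimes f)(b\otimes g)=ab\otimes\sigma^n(f)\,g\quad\mbox{for } b\in\calb_n .
\end{equation}
The product is well defined, since $\sigma^n(P_{m+k})\subset P_{m+k+n}$, and it is associative. With the $s_j$ in degree 1, $\calc$ is a connected graded algebra. It contains the elements $s_1,\dots,s_m$, and $s_jx=xs_{j+1}$ for $x\in\calb_1$ and $j<m$. The maps $a\mapsto a\otimes1$ and $a\otimes f\mapsto f(0)a$ make $\calb$ a proper retract of $\calc$.

\begin{proposition}\label{depth}
The algebra $\calc$ is Koszul of global dimension $m$, and the left module $\K$ satisfies $\Ext^k_\calc(\K,\calc)=0$ for $k\neq m$. Furthermore
\begin{equation}\label{betti}
\sum_k\dim(\calc^!_k)\,t^k=\sum_{i=0}^m\dim(\calb^!_i)\,t^i(1+t)^{m-i}.
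\end{equation}
\end{proposition}

\noindent\underbar{Proof}. For $0\leq i\leq m$ consider the left module
\[
\calq_i=\calc/(\calc s_1+\dots+\calc s_{m-i})=\bigoplus_{n\geq0}\calb_n\otimes\K[s_{m-i+1},\dots,s_{m+n}].
\]
On $\calb_n\otimes P_{m+n}$, right multiplication by $s_j$ is multiplication by the variable $s_j$, while left multiplication by $s_j$ is multiplication by the variable $s_{n+j}$. So the commuting elements $s_1,\dots,s_{m-i}$ form a regular sequence on $\calc$ from either side. Regularity on the right shows that their Koszul complex $\calc\otimes\wedge^\bullet\K^{m-i}$ is a minimal free resolution of $\calq_i$. Regularity on the left computes the cohomology of its dual. We obtain
\begin{equation}\label{Qi}
\Tor^\calc_p(\K,\calq_i)=\wedge^p\K^{m-i}\ \mbox{ in degree } p,\qquad \Ext^p_\calc(\calq_i,\calc)=0\ \mbox{ for } p\neq m-i.
\end{equation}

For $i\geq1$, right multiplication by $x\in\calb_1$ induces a homomorphism $\calq_i\to\calq_{i-1}$, because $s_jx=xs_{j+1}$ for $j\leq m-i$. It sends $a\otimes f$ to $ax\otimes\sigma(f)$. For $a\in\calb_n$, the map on the second factor is the isomorphism
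\[
\sigma:\K[s_{m-i+1},\dots,s_{m+n}]\rightarrow\K[s_{m-i+2},\dots,s_{m+n+1}]
\]
between two polynomial rings in $n+i$ variables. Recall that $\calb^{!\ast}_i\subset\calb_1^{\otimes i}$, and that $\calb^{!\ast}_i=0$ for $i>m$. The formula $c\otimes(x_1\otimes\dots\otimes x_i)\mapsto cx_1\otimes(x_2\otimes\dots\otimes x_i)$ defines a sequence of graded left $\calc$-modules
\begin{equation}\label{res}
0\rightarrow\calq_m\otimes\calb^{!\ast}_m\rightarrow\dots\rightarrow\calq_1\otimes\calb_1^{!\ast}\rightarrow\calq_0\rightarrow\K\rightarrow0 .
\end{equation}
The maps preserve $n+i$. The part of (\ref{res}) where $n+i=h$ is the component of degree $h$ of the augmented Koszul complex of $\calb$, tensored with a polynomial ring in $h$ variables. Since $\calb$ is Koszul, (\ref{res}) is exact.

Filtering (\ref{res}) by $i$ gives a spectral sequence whose first page consists of the spaces $\Tor_p^\calc(\K,\calq_i)\otimes\calb_i^{!\ast}$ and which converges to $\Tor^\calc_{p+i}(\K,\K)$. By (\ref{Qi}) each of these spaces lies in degree $p+i$, so all the differentials vanish. Hence $\calc$ is Koszul and (\ref{betti}) holds. In particular the global dimension is $m$. In the same way, $\Ext^k_\calc(\K,\calc)$ has a finite filtration whose quotients are subquotients of the spaces $\Ext_\calc^{k-i}(\calq_i,\calc)\otimes\calb^!_i$. By (\ref{Qi}) these vanish unless $k=m$. $\square$

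\begin{proposition}\label{double}
Let $\calc$ be any Koszul algebra of global dimension $m\geq1$ whose left module $\K$ satisfies $\Ext^k_\calc(\K,\calc)=0$ for $k\neq m$. Then $\calc$ is a retract of a regular algebra $\cala(W,2)$ of global dimension $m+1$, where $W$ is a preregular $(m+1)$-linear form with $Q_W=(-1)^m$.
\end{proposition}

\noindent\underbar{Proof}. Put $\cale=\calc^!$, a Koszul algebra of finite dimension with top degree $m$. Place $(\cale_j)^\ast$ in degree $m+1-j$, and make $\cale^\ast$ a graded bimodule by
\[
(a\phi b)(c)=(-1)^{m\deg a}\phi(bca).
\]
Let $\calf=\cale\oplus\cale^\ast$ be the trivial extension, in which $\cale^\ast\cale^\ast=0$, and put $\tau(a+\phi)=\phi(1)$. Then $\tau(\phi a)=\phi(a)$ and $\tau(a\phi)=(-1)^{m\deg a}\phi(a)$. So the pairing $\tau(uv)$ is nondegenerate and satisfies $\tau(uv)=(-1)^{\deg u\deg v}\tau(vu)$. Thus $\calf$ is a connected Frobenius algebra with socle in degree $m+1$.

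We first show that $\calf$ is Koszul. Applying $\Hom_\calc(-,\calc)$ to the Koszul resolution of $\K$ gives the complex $\cale\otimes\calc$, whose differential is left multiplication by the canonical element of $\cale_1\otimes\calc_1$. This complex is symmetric in $\calc$ and $\cale$. Indexed by the degree $n$ in $\calc$, it therefore computes $\Ext^n_\cale(\K,\cale)=\Tor_n^\cale(\cale^\ast,\K)^\ast$. By hypothesis its cohomology at $\cale_j\otimes\calc_n$ vanishes for $j\neq m$. So $\Tor_n^\cale(\cale^\ast,\K)$ is a subquotient of $(\cale_m)^\ast\otimes(\calc_n)^\ast$ and lies in degree $n+1$. It follows that the finite-dimensional left $\calf$-module $H_n=\Tor^\cale_n(\calf,\K)$ lies in degrees $\leq n+1$, and that the kernel of $H_0\to\K$ lies in degree 1.

Let $k\geq1$, and assume that $\Tor_p^\calf(\K,\K)$ lies in degrees $\leq p$ for all $p<k$. For these $p$, filtering $H_n$ by the degree shows that $\Tor^\calf_p(\K,H_n)$ lies in degrees $\leq p+n+1$. Consider the change of rings spectral sequence
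\[
\Tor_p^\calf(\K,H_n)\Rightarrow\Tor^\cale_{p+n}(\K,\K).
\]
No differential arrives at the position $(k,0)$. Those which leave it end in subquotients of $\Tor^\calf_{k-i}(\K,H_{i-1})$, $i\geq2$, which lie in degrees $\leq k$. The limit $\Tor_k^\cale(\K,\K)$ lies in degree $k$. Hence $\Tor^\calf_k(\K,H_0)$ lies in degrees $\leq k$. The long exact sequence of the surjection $H_0\to\K$ gives the same bound for $\Tor_k^\calf(\K,\K)$. By induction, $\calf$ is Koszul.

The algebra $\cala=\calf^!$ is then Koszul of global dimension $m+1$. As above, the complex $\calf\otimes\cala$ computes both $\Ext_\cala(\K,\cala)$ and $\Ext_\calf(\K,\calf)$. Since $\calf$ is self-injective, its cohomology is the socle $\calf_{m+1}$, so $\cala$ is Gorenstein. The homomorphisms $\cale\to\calf\to\cale$ give by duality a retraction $\calc\to\cala\to\calc$.

Finally define $W$ on $\calf_1$ by
\begin{equation}\label{form}
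W(X_0,\dots,X_m)=\tau(X_0\cdots X_m).
\end{equation}
The algebra $\calf$ is generated by $\calf_1$, and the pairing $\tau(uv)$ is nondegenerate and graded symmetric. So $W$ is preregular with $Q_W=(-1)^m$. For the same reason, the bilinear forms obtained by fixing the first $m-1$ arguments of $W$ span $(\calf_2)^\ast$, which is the space of relations of $\cala$. Thus $\cala=\cala(W,2)$. $\square$

\begin{theorem}\label{retract}
Let $D\geq2$. For a connected graded algebra $\calb$, the following conditions are equivalent.

\noindent $(i)$ $\calb$ is Koszul of global dimension less than $D$.

\noindent $(ii)$ $\calb$ is a proper retract of a Koszul Calabi--Yau algebra of global dimension $D$.

\noindent $(iii)$ $\calb$ is a proper retract of a regular algebra of global dimension $D$.
\end{theorem}

\noindent\underbar{Proof}. Propositions \ref{depth} and \ref{double}, with $m=D-1$, show that $(i)$ implies $(ii)$, and $(ii)$ clearly implies $(iii)$. Let $\calb$ be a proper retract of a regular algebra $\cala$ of global dimension $D$. Then $\Tor^\calb(\K,\K)$ is a direct summand of $\Tor^\cala(\K,\K)$, so $\calb$ is Koszul. The inclusion $\calb\to\cala$ induces a surjection $\cala^!\to\calb^!$ with nonzero kernel. Now $\cala^!$ is Frobenius \cite{smi}, \cite{bm}, so each of its nonzero ideals contains the socle $\cala^!_D$. Hence $\calb^!_D=0$. $\square$

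\begin{corollary}\label{zd}
Over every field and for every $D\geq3$, there is a connected Koszul Calabi--Yau algebra of global dimension $D$ which has zero divisors of degree 1 and a nonzero element of degree 2 whose square is zero.
\end{corollary}

\noindent\underbar{Proof}. The algebra $\calb=\K\langle x,y\rangle/(xy)$ has the basis $y^ix^j$. Left multiplication by $y$ is injective, so (\ref{C2}) is exact and $\calb$ is Koszul of global dimension 2. One has $yx\neq0$ and $(yx)^2=0$. By Theorem \ref{retract}, $\calb$ embeds in an algebra of the required kind. $\square$\\

\noindent\underbar{End of the proof of Proposition \ref{equiv}}. Let $r$ be inert, and apply the construction to $\calb=\K\langle X\rangle/(r)$ with $m=2$. The space $\calc_1$ has the basis $X\cup\{s_1,s_2\}$. The space $R=(\cale_2)^\ast$ of relations of $\calc$ contains the linearly independent elements
\[
s_1s_2-s_2s_1,\qquad s_1x-xs_2\quad(x\in X),\qquad r_j\quad(j\in J).
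\]
They form a basis, since $\dim R=1+|X|+|J|$ by (\ref{betti}). Let $z,y_x,z_j$ be the dual basis. The form (\ref{form}) on $\calf_1=\calc_1^\ast\oplus R$ is cyclic. On arguments taken from the two summands, it vanishes unless exactly one of them is in $R$, and $W(\rho,\xi,\eta)=\langle\xi\otimes\eta,\rho\rangle$ for $\rho\in R$ and $\xi,\eta\in\calc_1^\ast$. So it is the form $W_r$ of (\ref{Wr}), which is therefore regular. $\square$\\

Theorem \ref{retract} is an analogue for graded algebras of Davis's reflection trick, by which a group with a finite classifying space is a retract of a Poincar\'e duality group \cite{dav}. The passage from $\calc$ to $\cala$ is a known device: it is the Koszul case of the cyclic completion of Segal \cite{seg} and of the Calabi--Yau completion of Keller \cite{kel}, and the change of rings argument follows \cite{pp}, Chapter 2. The new step is (\ref{defC}), which makes this device applicable to every Koszul algebra of finite global dimension. Formula (\ref{betti}) is the relation between the $h$-vector and the $f$-vector of a simplicial complex. For commutative algebras, D'Al\`i and Venturello \cite{dav2} have applied trivial extensions to Cohen--Macaulay flag complexes in a similar spirit.

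Regular algebras of exponential growth were already known to fail coherence in global dimensions $\geq4$ \cite{gel}. Concerning zero divisors, Reyes and Rogalski \cite{rr} showed that regular algebras would be domains if all connected Koszul Frobenius algebras satisfied their Koszul syzygy condition. By Corollary \ref{zd}, some do not.

For $D=3$, the algebra of Corollary \ref{zd} has eight generators $x,y,s_1,s_2,z,u,v,w$ and is defined by the form
\[
W=\cyc\big(z(s_1s_2-s_2s_1)+u(s_1x-xs_2)+v(s_1y-ys_2)+wxy\big).
\]
Its relations are
\[
\left\{
\begin{array}{ll}
xy=0, & s_1s_2=s_2s_1,\\
s_1x=xs_2, & s_1y=ys_2,\\
s_2u-us_1=yw, & s_2v-vs_1=wx,\\
zs_2-s_2z=xu+yv,\qquad & zs_1-s_1z=ux+vy.
\end{array}
\right.
\]
Over every field it is Koszul and Calabi--Yau of global dimension 3, with Poincar\'e series $(1-8t+8t^2-t^3)^{-1}$, and $yx$ is a nonzero element of square zero.

\end{document}
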